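\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{PRO}{Proposition}
\newtheorem{CLA}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{DEF}{Definition}

\begin{document}
\title{A Short Proof of Dirac's Condition for Spanning Halin Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Halin graph} is obtained from a plane tree with at least four vertices, none of degree 2, by adding a cycle through the leaves in their cyclic order. Chen and Shan proved that every graph of sufficiently large order $n$ and minimum degree at least $(n+1)/2$ has a spanning Halin subgraph which is pancyclic. We give a short proof that uses neither the Regularity Lemma nor the Blow-up Lemma. One elementary lemma on spanning ladders serves for both the extremal and the non-extremal cases. The proof also shows that the underlying tree can be taken to be a caterpillar.
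\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a hamiltonian cycle in a graph of order $n\ge3$. For large $n$, any larger minimum degree forces a much richer spanning subgraph.

Let $T$ be a plane tree with at least four vertices, none of degree 2. Joining its leaves by a cycle in their cyclic order gives a \emph{Halin graph}~\cite{Halin} with \emph{underlying tree} $T$. A graph of order $n$ is \emph{pancyclic} if it has cycles of all lengths $3,\dots,n$. A \emph{caterpillar} is a tree whose non-leaves induce a path. Apart from its last sentence, the following theorem is due to Chen and Shan~\cite{CS}.

\begin{THM}\label{main}
There is an integer $n_0$ such that every graph $G$ of order $n\ge n_0$ with $\delta(G)\ge(n+1)/2$ has a spanning Halin subgraph which is pancyclic. Its underlying tree can be chosen to be a caterpillar.
\end{THM}

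As noted in~\cite{CS}, the degree bound is sharp: every Halin graph has a triangle, while $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has none. Chen and Shan suspect that $n$ need not be large, and we do not settle that question.

The proof in~\cite{CS} distinguishes graphs close to two disjoint cliques, graphs with an almost independent half, and all other graphs. Each case has its own construction of long ladders, and the last relies on the Regularity Lemma and the Blow-up Lemma. The ladders are completed to Halin graphs of five types, or to a combination of two such graphs.

We keep the division into three cases and the idea of completing a ladder by triangles at its ends. The proof becomes shorter for three reasons. First, all long ladders come from a single lemma (Lemma~\ref{ladder}), which works with complete bipartite graphs of constant size. Second, all cases produce the same kind of Halin graph, whose pancyclicity takes a few lines. Third, these Halin graphs allow an unbalanced bipartition to be corrected by a matching in the larger part, so no packing of stars is needed. The only result we use without proof is Hoeffding's inequality.

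Several other ingredients have predecessors. Spanning ladders under degree conditions were studied by Czygrinow and Kierstead~\cite{CK}, and statements close to Corollary~\ref{dense} appear in~\cite{BCY,CS}. The use of complete multipartite graphs in place of regular pairs follows Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}; see also~\cite{KSS}. Lang and Sanhueza-Matamala~\cite{LS} cover graphs of minimum degree $(1/2+\varepsilon)n$ by small complete blow-ups and then connect them. Our insertion of leftover vertices in pairs is a constant-size version of the chains of length four in~\cite{CS}. Lemma~\ref{box} is due to Erd\H{o}s~\cite{Erdos}, and Lemma~\ref{tiling} is a case of a theorem of Alon and Yuster~\cite{AY}. We include short proofs of both.

\section{Notation and definitions}

Graphs are finite and simple, and ``disjoint'' means vertex-disjoint. We write $u\sim v$ for adjacency and $\Gamma(v)$ for the neighborhood of $v$. For vertex sets $X$ and $Y$, which may overlap, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ with $x\sim y$.

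A statement containing $o(\cdot)$ concerns a sequence of graphs whose orders tend to infinity, and is asserted for all sufficiently large members. Estimates on degrees are uniform over the vertices concerned. If a graph of order $n$ has $D=o(n^2)$ edges, then $k=\lceil\sqrt{2D}\,\rceil+1$ satisfies
\begin{equation}\label{markov}
k=o(n),\quad\text{and fewer than $k$ vertices have degree greater than $k$.}
\end{equation}

\begin{DEF}
A \emph{ladder from $p_1q_1$ to $p_kq_k$} consists of two disjoint paths $p_1\cdots p_k$ and $q_1\cdots q_k$, its \emph{rails}, and the edges $p_iq_i$, its \emph{rungs}.
\end{DEF}

Thus a sequence of disjoint edges is the sequence of rungs of a ladder whenever every two consecutive members are joined by two disjoint edges.

\begin{DEF}
A \emph{strip} consists of a path $p_1\cdots p_k$, its \emph{spine}, a disjoint path $Q=Q_1\cdots Q_k$ divided into nonempty subpaths, its \emph{rim}, and all edges from $p_i$ to $Q_i$ for each $i$. If $Q$ has at least three vertices and each of $Q_1,Q_k$ has at least two, then adding the edge between the ends of $Q$ gives a \emph{closed strip}.
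\end{DEF}

A wheel is a closed strip with $k=1$. Closed strips also arise from ladders with $k\ge2$. Prolong the rail $q_1\cdots q_k$ at $q_1$ by one or more new neighbors of $p_1$, and at $q_k$ by one or more new neighbors of $p_k$. If the ends of the resulting path are adjacent, it is the rim of a closed strip with spine $p_1\cdots p_k$. We say that the new vertices \emph{close} the ladder. If the new vertices at one end are adjacent to both vertices of that end rung, then this end allows either rail to be the spine. The graphs $H_1$ and $H_2$ of~\cite{CS} are ladders closed in this way.

\begin{PRO}\label{strip}
A closed strip is a pancyclic Halin graph whose underlying tree is a caterpillar.
\end{PRO}

\begin{proof}
The spine and the edges from the spine to the rim form a caterpillar. Its leaves are the rim vertices, and its other vertices have degree at least 3. Draw the spine and the rim on parallel lines, and draw the closing edge around the spine. This exhibits a Halin graph.

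Write the rim as $q_1\cdots q_r$, let $p_{i(j)}$ be the spine neighbor of $q_j$, and put $s_j=j+i(j)$. Then $s_1=2$, $s_2=3$, $s_r=r+k$, and $s_{j+1}-s_j\in\{1,2\}$. For $h<j$, the cycle $q_h\cdots q_jp_{i(j)}\cdots p_{i(h)}q_h$ has length $s_j-s_h+2$. Let $3\le\ell\le r+k$. Either $\ell=s_j$ for some $j\ge2$, or $\ell=s_j-1$ for some $j\ge3$. Taking $h=1$ or $h=2$, respectively, gives a cycle of length $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Throughout this section, $G$ runs through a sequence of graphs of order $n\to\infty$ with $\delta(G)\ge(n+1)/2$. We consider three cases.

\medskip
\noindent\textbf{Extremal Case 1.} $V(G)$ has a partition $A\cup B$ with $|A|=n/2+o(n)$ and $e(A,B)=o(n^2)$.

\smallskip
\noindent\textbf{Extremal Case 2.} $V(G)$ has a partition $A\cup B$ with $|A|=n/2+o(n)$ and $e(A,B)=|A||B|-o(n^2)$.

\smallskip
\noindent\textbf{Non-extremal Case.} There is a constant $0<\gamma<1/6$ such that $e(X,Y)\ge\gamma n^2$ whenever $|X|,|Y|\ge(1/2-3\gamma)n$.
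\medskip

Some subsequence is in one of these cases. To see this, choose sets $X,Y$ of size $\lceil n/2\rceil$ minimizing $e(X,Y)$, and pass to a subsequence on which $e(X,Y)/n^2$ converges. Adding a vertex to one of two sets changes their edge count by at most $n$, so a positive limit gives the Non-extremal Case for small enough $\gamma$. Suppose the limit is zero, and put $I=X\cap Y$. At most $|I|$ vertices lie outside $X\cup Y$, so
\[
|I|\,(n/2-|I|)\le e(I,X\cup Y)\le 2e(X,Y)=o(n^2).
\]
On a further subsequence, either $|I|=o(n)$ or $|I|=n/2+o(n)$. Put $A=X$ and $B=V(G)-X$. In the first event $Y$ differs from $B$ in $o(n)$ vertices, which gives Extremal Case 1. In the second $e(A,A)=o(n^2)$, and the degree condition gives Extremal Case 2.

If Theorem~\ref{main} were false, there would be a sequence of counterexamples with $n\to\infty$. By Proposition~\ref{strip}, it therefore suffices to prove the next three theorems.

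\begin{THM}\label{ext1}
In Extremal Case 1, $G$ has a spanning closed strip for all large $n$.
\end{THM}

\begin{THM}\label{ext2}
In Extremal Case 2, $G$ has a spanning closed strip for all large $n$.
\end{THM}

\begin{THM}\label{nonext}
In the Non-extremal Case, $G$ has a spanning closed strip for all large $n$.
\end{THM}

We begin with the lemmas common to the three proofs.

\begin{LEM}[Erd\H{o}s~\cite{Erdos}]\label{box}
Fix positive integers $r,t$ and a real $c>0$. If $V$ is a sufficiently large finite set and $E\subseteq V^r$ has at least $c|V|^r$ elements, then $Z_1\times\dots\times Z_r\subseteq E$ for some disjoint sets $Z_1,\dots,Z_r$ of size $t$.
\end{LEM}

\begin{proof}
Choose $z_{i,j}\in V$, for $i\le r$ and $j\le t$, independently and uniformly. Let $P_h$ be the probability that $(z_{1,j_1},\dots,z_{h,j_h},z_{h+1,1},\dots,z_{r,1})\in E$ for all $j_1,\dots,j_h$. Given all $z_{i,j}$ with $i\ne h$, this event is the intersection of $t$ independent copies of the event defining $P_{h-1}$. By convexity, $P_h\ge P_{h-1}^t$. As $P_0\ge c$, we get $P_r\ge c^{t^r}$. This exceeds the probability, at most $(rt)^2/|V|$, that two of the $z_{i,j}$ coincide.
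\end{proof}

With $r=2$, the lemma finds $K_{t,t}$ in every large graph of edge density bounded away from zero. The next lemma is the main step. The sets $A$ and $B$ in it let us treat general and bipartite graphs together.

\begin{LEM}\label{ladder}
Fix $0<\gamma<\alpha<1$, put $t=\lceil150/\gamma^3\rceil$, and let $F$ be a graph of sufficiently large even order $m$. Let either $A=B=V(F)$, or $F$ be bipartite with parts $A,B$ of equal size. Suppose that
\begin{itemize}
\item[(i)] $\delta(F)\ge\alpha m$;
\item[(ii)] $e(X,Y)\ge\gamma m^2$ for all $X\subseteq A$ and $Y\subseteq B$ with $|X|,|Y|\ge(\alpha-\gamma)m$;
\item[(iii)] some disjoint copies of $K_{t,t}$ cover all but at most $m/t$ vertices of $F$.
\end{itemize}
Then for any two disjoint edges $e$ and $f$, there is a spanning ladder of $F$ from $e$ to $f$.
\end{LEM}

\begin{proof}
We build a short ladder that visits the copies of $K_{t,t}$, and then insert all other vertices into it.

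\medskip
\noindent\textbf{Step 1. Connecting two edges.}
Let $pq$ and $p'q'$ be disjoint edges, labeled so that $p,p'\in A$ and $q,q'\in B$. Let $S$ be a set of at most $8m/t$ vertices containing their ends. We claim that there is a ladder from $pq$ to $p'q'$ with ten further vertices, all outside $S$.

Count the walks $z_1\cdots z_6$ with $z_1\sim p$, $z_2\sim q$, $z_5\sim p'$ and $z_6\sim q'$. By (i) and (ii), there are at least $\gamma m^2$ choices for each of $(z_1,z_2)$ and $(z_5,z_6)$. Since $z_2\in A$ and $z_5\in B$, there are then at least $\gamma m^2$ choices for $(z_3,z_4)\in\Gamma(z_2)\times\Gamma(z_5)$. At most $6|S|m^5\le\gamma^3m^6/2$ walks meet $S$, so at least $\gamma^3m^6/2$ avoid it. Lemma~\ref{box} gives six disjoint pairs $\{z_i,z_i'\}$ all of whose transversals are such walks avoiding $S$. The required ladder has rails
\[
p\,z_1z_2z_3z_4z_5\,p'\qquad\text{and}\qquad q\,z_2'z_3'z_4'z_5'z_6'\,q'.
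\]

\noindent\textbf{Step 2. A short ladder.}
Discard the at most four copies in (iii) that meet $e$ or $f$. Call the other $k\le m/(2t)$ copies \emph{tiles}, and call their partite sets \emph{sides}. Choose disjoint edges $e_i,f_i$ in the $i$th tile. Apply Step 1 to $(e,e_1),(f_1,e_2),\dots,(f_k,f)$ in turn, with $S$ the set of all vertices chosen so far. This gives a ladder $L$ from $e$ to $f$ with $14k+14\le8m/t$ vertices, in which $e_i$ and $f_i$ are consecutive rungs.

In each tile, choose a largest set of vertices outside $L$ that meets the two sides equally, and call these vertices \emph{free}. A vertex will cease to be free when it is put into $L$. We shall maintain the following property.
\begin{quote}
$(*)$ Each tile has equally many free vertices on its two sides, and two of its edges are consecutive rungs of $L$.
\end{quote}
At present at most $m/t+8t+2|V(L)|\le16m/t$ vertices are not free. The number of vertices that are neither free nor in $L$ is even, and in the bipartite case exactly half of them lie in $A$. Divide them into at most $8m/t$ pairs $(x,x')\in A\times B$.

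\medskip
\noindent\textbf{Step 3. Inserting the pairs.}
Suppose that $v\notin V(L)$ has three free neighbors $b_1,b_2,b_3$ on one side of a tile, and that $a_1,a_3\ne v$ are two free vertices on the other side. Then the rungs
\[
a_1b_1,\quad vb_2,\quad a_3b_3
\]
can be placed between the two consecutive rungs given by $(*)$. Afterwards two edges of the tile are still consecutive rungs. We call this \emph{inserting $v$} at the tile.

We insert the pairs one at a time, using 16 free vertices for each. Hence there are never more than $16m/t+16\cdot8m/t=144m/t$ vertices that are not free. Let $(x,x')$ be the next pair. For every side in which $x$ has at least five free neighbors, put all free vertices of the opposite side of that tile into a set $X$. Define $X'$ from $x'$ in the same way. Then $X\subseteq A$ and $X'\subseteq B$. There are at most $m/t$ sides, so (i) and $(*)$ give
\[
|X|,|X'|\ge\alpha m-144m/t-4m/t\ge(\alpha-\gamma)m.
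\]
By (ii), some $y\in X$ has at least $\gamma m>2t+2m/t$ neighbors in $X'$. Let $T$ be the tile containing $y$. Three of these neighbors lie on one side of a tile $T'\ne T$. By the definition of $X'$, the vertex $x'$ has five free neighbors on the other side of $T'$. Likewise $x$ has five free neighbors on the side of $T$ opposite to $y$. By $(*)$, all four sides of $T$ and $T'$ have at least five free vertices.

Insert both $y$ and $x'$ at $T'$, choosing their triples of neighbors first. This uses five free vertices from each side of $T'$. Then insert $x$ at $T$. Counting $y$, the tile $T$ loses three free vertices from each side. Thus 16 free vertices have been used, and $(*)$ still holds.

When all pairs have been inserted, every vertex outside $L$ is free. In each tile, match the free vertices of one side with those of the other, and place these edges between the two consecutive rungs given by $(*)$. The resulting ladder spans $F$.
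\end{proof}

\begin{COR}\label{dense}
Let $m$ be even, and let $F$ be obtained from $K_m$ or $K_{m/2,m/2}$ by deleting $o(m^2)$ edges. If $\delta(F)\ge m/20$, then any two disjoint edges are the end rungs of a spanning ladder of $F$.
\end{COR}

\begin{proof}
Apply Lemma~\ref{ladder} with $\alpha=1/20$ and $\gamma=1/1000$. Condition (ii) holds because $e(X,Y)=|X||Y|-o(m^2)$ and $(\alpha-\gamma)^2>\gamma$. For (iii), take a maximal family of disjoint copies of $K_{t,t}$. In the bipartite case it covers equally many vertices of the two parts. If more than $m/t$ vertices were uncovered, they would span at least $m^2/(4t^2)-o(m^2)$ edges, and Lemma~\ref{box} would give another copy.
\end{proof}

\subsection{Proof of Theorem~\ref{ext1}}

Apply \eqref{markov} to the graph of edges between $A$ and $B$. Let $A_0\subseteq A$ and $B_0\subseteq B$ consist of the vertices with at most $k$ neighbors in the other part. Every vertex has at least $n/2-k$ neighbors in $A_0\cup B_0$. Hence we can redistribute the $o(n)$ vertices outside $A_0\cup B_0$ so that every vertex of $A$ has at least $n/5$ neighbors in $A_0$, and every vertex of $B$ has at least $n/5$ neighbors in $B_0$. A vertex of $A_0$ has $o(n)$ neighbors in $B$, and so is adjacent to all but $o(n)$ vertices of $A$. The symmetric statement holds for $B_0$.

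\begin{CLA}\label{bridge}
There are a ladder $M$ with four rungs, from an edge $a'a''$ in $A_0$ to an edge $b'b''$ in $B_0$, and an edge $xy$ disjoint from $M$ with $x\in A$ and $y\in B$.
\end{CLA}

\begin{proof}
Any two nonadjacent vertices have at least $(n+1)-(n-2)=3$ common neighbors.

Call a vertex \emph{$A$-poor} if it has at most two neighbors in $A_0$, and define \emph{$B$-poor} similarly. The $A$-poor vertices lie in $B$ and the $B$-poor vertices lie in $A$. So at most $2|B|/3=n/3+o(n)$ vertices of $A_0$ have three or more $A$-poor neighbors, and symmetrically for $B_0$. We can therefore choose $a\in A_0$ with at most two $A$-poor neighbors, and then $b\in B_0-\Gamma(a)$ with at most two $B$-poor neighbors.

Among three common neighbors of $a$ and $b$, not all are $A$-poor, not all are $B$-poor, and none is both. Hence there are distinct common neighbors $z,z'$ such that $z$ is not $A$-poor and $z'$ is not $B$-poor. Choose
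\[
a'\in(\Gamma(z)\cap A_0)-\{a,z'\}\qquad\text{and}\qquad b'\in(\Gamma(z')\cap B_0)-\{b,z\}.
\]
Then choose a new common neighbor $a''\in A_0$ of $a,a'$ and a new common neighbor $b''\in B_0$ of $b,b'$. Let $M$ be the ladder with rails $a'zbb''$ and $a''az'b'$.

Outside $M$, choose $a^*\in A_0$ adjacent to none of $b,b',b''$, and then $b^*\in B_0$ adjacent to none of $a,a',a'',a^*$. These two vertices have a common neighbor $w\notin\{z,z'\}$, and by their choice $w\notin V(M)$. One of $a^*w$ and $wb^*$ serves as $xy$.
\end{proof}

Greedily choose a triangle $x'pq$ in $(\Gamma(x)\cap A_0)-V(M)$. Delete from $A$ the vertex $x$ and the vertices of $M$ other than $a',a''$. If an odd number of vertices remain, delete $x'$ too. By Corollary~\ref{dense}, the remaining set is spanned by a ladder from $pq$ to $a'a''$. Do the same in $B$, with $y$, a triangle $y'p'q'$ in its neighborhood, and the rung $b'b''$.

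The two ladders and $M$ form a ladder from $pq$ to $p'q'$. It misses only $x$, $y$, and possibly $x'$ and $y'$. Since $\{x,x',p,q\}$ and $\{y,y',p',q'\}$ are cliques and $x\sim y$, the missing vertices close the ladder. \qed

\subsection{Proof of Theorem~\ref{ext2}}

All but $o(n)$ vertices have $n/2-o(n)$ neighbors in the other part. Each remaining vertex has at least $n/4$ neighbors in one of the two parts, and we place it in the other. Next, as long as the sizes of the parts differ by at least 2 and some vertex of the larger part has at least $n/9$ neighbors in that part, move such a vertex to the smaller part. Each such move lowers the difference by 2, so $o(n)$ vertices are moved in all. Thus the partition is still as in Extremal Case 2, and every vertex has at least $n/9-o(n)$ neighbors in the other part.

Name the parts so that $d=|A|-|B|\ge0$. Then $d=o(n)$ and
\begin{equation}\label{inside}
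\delta(G[A])\ge(n+1)/2-|B|=(d+1)/2.
\end{equation}
Apply \eqref{markov} to the graph of non-edges between $A$ and $B$. Call a vertex \emph{typical} if it has at most $k$ non-neighbors in the other part. Fewer than $k$ vertices are atypical, and the following holds.
\begin{quote}
$(**)$ Any vertex, together with at most three typical vertices of its own part, has at least $n/9-o(n)$ common neighbors in the other part.
\end{quote}

\noindent\textbf{Case 1. $d=0$.}
Choose adjacent typical vertices $x\in B$ and $y\in A$. Here \eqref{inside} applies to both parts, so $x$ has a neighbor $x'\in B$ and $y$ has a neighbor $y'\in A$. By $(**)$, there are new vertices $a\in A$ and $b\in B$ such that $xx'a$ and $yy'b$ are triangles. By Corollary~\ref{dense}, the bipartite graph between $A-\{y\}$ and $B-\{x\}$ has a spanning ladder from $x'a$ to $y'b$. The vertices $x$ and $y$ close it.

\medskip
\noindent\textbf{Case 2. $d\ge1$.}

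\begin{CLA}\label{matching}
We may assume that $G[A]$ has a matching $u_0v_0,\dots,u_dv_d$ with every $v_i$ typical.
\end{CLA}

\begin{proof}
Take a maximal matching among the edges of $G[A]$ with a typical end, and suppose it has at most $d$ edges. Each of the $n/2-o(n)$ uncovered typical vertices of $A$ has at least $(d+1)/2$ covered neighbors, by \eqref{inside}. So some covered vertex $w$ has at least
\[
\frac{d+1}{4d}\,\bigl(n/2-o(n)\bigr)>n/9
\]
neighbors in $A$. As no further move was possible, $d=1$. The sets $A-\{w\}$ and $B$ therefore both have size $(n-1)/2$, and $w$ has at least $n/9-o(n)$ neighbors in each.

Suppose that one of these two sets contains an edge $u_0v_0$ with $v_0$ typical. Add $w$ to that set, call the result $A$ and the other set $B$, and regard $w$ as atypical. This preserves $d=1$ and $(**)$. Take $u_1=w$, and let $v_1$ be a typical neighbor of $w$ in $A-\{u_0,v_0\}$.

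Otherwise, by the degree condition, each typical vertex in either set is adjacent to $w$ and to the whole other set. The non-neighbors in the other part of a vertex $v\ne w$ are then atypical or equal to $w$. There are at most $k$ of these, so every $v\ne w$ is typical. Hence $G$ contains $K_{1,(n-1)/2,(n-1)/2}$, and so a spanning wheel, and the theorem holds.
\end{proof}

Put $a_0=v_0$, and choose distinct typical vertices $a_1,\dots,a_{d-1}\in A$ outside the matching. By $(**)$ and $d=o(n)$, we can greedily choose distinct vertices $x,b_1,\dots,b_d,c_0,\dots,c_{d-1}\in B$ with
\begin{align*}
x&\sim u_0,a_0,v_d; & c_i&\sim u_i,a_i,v_{i+1}\quad(0\le i<d);\\
b_d&\sim u_d,v_d; & b_i&\sim u_i,v_i,a_{i-1},a_i\quad(1\le i<d).
\end{align*}
These adjacencies give the following strip, where each spine vertex stands above its subpath of the rim. For $d=1$ only the first column is present.
\[
\begin{array}{l|cccccc}
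\text{spine}&a_0&b_1&a_1&\cdots&b_{d-1}&a_{d-1}\\ \hline
\text{rim}&x\,u_0\,c_0&v_1u_1&c_1&\cdots&v_{d-1}u_{d-1}&c_{d-1}
\end{array}
\]
Delete $v_d$ and all vertices of this strip except $a_{d-1}$ and $c_{d-1}$. This removes $3d-1$ vertices from $A$ and $2d-1$ from $B$, so the remaining parts have equal size. By Corollary~\ref{dense}, the bipartite graph between them has a spanning ladder from $a_{d-1}c_{d-1}$ to $u_db_d$.

Continue the spine along the rail starting at $a_{d-1}$ and the rim along the other rail. Since $v_d$ is adjacent to both $u_d$ and $b_d$, it can be appended to the last subpath of the rim. The edge $v_dx$ now gives a spanning closed strip. \qed

\subsection{Proof of Theorem~\ref{nonext}}

We first obtain condition (iii) of Lemma~\ref{ladder} from the minimum degree, and then choose the ends of the ladder.

\subsubsection{Covering by complete bipartite graphs}

The proof below uses the standard device of working through a random partition one class at a time.

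\begin{LEM}[Alon and Yuster~\cite{AY}]\label{tiling}
Fix a positive integer $t$. If $F$ has order $m$ and $\delta(F)\ge m/2-o(m)$, then some disjoint copies of $K_{t,t}$ cover all but at most $m/t$ vertices of $F$.
\end{LEM}

\begin{proof}
Put $k=2t$ and $s=\lfloor m/(2k)\rfloor$, and choose disjoint sets $V_1,\dots,V_k$ of size $2s$ uniformly at random. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} says that, for a fixed set $W$ and $\lambda>0$,
\[
\Pr\bigl(|W\cap V_i|\le2s|W|/m-\lambda\bigr)\le\exp(-\lambda^2/s).
\]
By a union bound with $\lambda=m^{2/3}$, we may fix the sets so that every vertex has at least $s-o(m)$ neighbors in every $V_i$.

For $i=1,\dots,k-1$ in turn, choose a set $U_i$ of $s$ vertices of $V_i$ not yet covered. Take a maximal family of disjoint copies of $K_{t,t}$ with one side in $U_i$ and the other in $V_{i+1}$. If $r$ vertices of $U_i$ remain uncovered, then exactly $s-r$ vertices of $V_{i+1}$ are covered. In particular $U_{i+1}$ can be chosen. Moreover, each of the $r$ vertices has at least $r-o(m)$ uncovered neighbors in $V_{i+1}$. By maximality and Lemma~\ref{box}, there are only $o(m^2)$ such edges, so $r=o(m)$. Altogether we cover $2(k-1)s-o(m)=(1-1/k)m-o(m)\ge m-m/t$ vertices.
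\end{proof}

\subsubsection{Finding and closing the ladder}

In the Non-extremal Case, every neighborhood spans at least $\gamma n^2/2$ edges. Fix a vertex $p$. In $\Gamma(p)$ choose a path $R$ from a vertex $x$ to a vertex $q$, with two vertices if $n$ is even and three if $n$ is odd. Choose a neighbor $y$ of $x$ and then an edge $f$ in $\Gamma(y)$, both avoiding $V(R)\cup\{p\}$.

Let $F$ be obtained from $G$ by deleting $y$ and $V(R)-\{q\}$. Its order $m\ge n-3$ is even, and $\delta(F)\ge m/2-3$. Apply Lemma~\ref{ladder} with $A=B=V(F)$ and $\alpha=1/2-\gamma$. Condition (i) is clear, (ii) holds because $(1/2-2\gamma)m\ge(1/2-3\gamma)n$, and (iii) holds by Lemma~\ref{tiling}. So $F$ has a spanning ladder from $pq$ to $f$.

Take the rail starting at $p$ as the spine. Prolong the other rail by $R$ at $q$ and by $y$ at its far end. Since $V(R)\subseteq\Gamma(p)$ and $y$ is adjacent to $x$ and to both ends of $f$, this closes the ladder. This proves Theorem~\ref{nonext}, and with it Theorem~\ref{main}. \qed

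\end{document}
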